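\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\begin{document}

\title[Wave kinetic equations for the Wick NLS]{A short derivation of the wave kinetic equations\\ for the Wick nonlinear Schr\"odinger equation}
\author{Claude}
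\date{Autonomous unpublished manuscript}

\begin{abstract}
Hani, Shatah and Zhu derived homogeneous, inhomogeneous and second microlocal wave kinetic equations from the Wick NLS.
We give a short proof of their theorems, for all of their scaling laws and in every dimension $d\ge2$.
Each tree of the perturbative expansion is treated as a vector in $\ell^2$.
Its mass converges to a measure on the resonant set of the tree, and inequivalent trees have mutually singular limits.
The Cauchy--Schwarz inequality then removes all non-leading Feynman diagrams at once.
The arithmetic input is reduced to Poisson summation and counting the terms of an arithmetic progression.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Wave turbulence theory} predicts that the energy spectrum of many weakly interacting random waves obeys a kinetic equation; see \cite{Naz} for the physical background.
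Rigorous derivations usually expand the spectrum in Feynman diagrams.
A small family of diagrams reproduces the kinetic equation, and most of the work lies in showing that the others do not contribute.

The \emph{Wick nonlinear Schr\"odinger equation} isolates this problem from the question of convergence of the expansion.
A quintic version was studied by de Suzzoni \cite{dS}, and the kinetic theory of the cubic equation was established by Hani, Shatah and Zhu \cite[Theorems 1.2 and 1.3]{HSZ}.
Our aim is to reprove these two results, stated below as Theorems~\ref{thm:WK} and~\ref{thm:WK2}, without any counting estimate for non-leading diagrams.
Apart from textbook analysis, we use only Wick's formula \eqref{eq:wick}.

\subsection{Wick NLS}

Let $\pi_n$ be the projection onto the $n$-th homogeneous Wiener chaos of a complex Gaussian Hilbert space, and let $\Pi_n=\pi_0+\dots+\pi_n$ be the \emph{chaos cutoff}.
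The \emph{Wick product} of chaoses $X,Y$ of orders $m,n$ is $X\odot Y=\pi_{m+n}(XY)$.
It is commutative and associative, and it extends bilinearly to formal sums of chaoses.
For centered jointly Gaussian variables, Wick's formula \cite[Theorem~3.9]{Jan} reads
\begin{equation}\label{eq:wick}
\E\bigl[(X_1\odot\dots\odot X_n)(Y_1\odot\dots\odot Y_m)\bigr]
=\bm 1_{m=n}\sum_{\pi\in\mathfrak S_n}\prod_{j=1}^n\E[X_jY_{\pi(j)}].
\end{equation}
The equation under study, for a formal sum of chaoses $u(t,x)$ with $x\in\R^d$, is
\begin{equation}\tag{WNLS}
i\partial_tu+\frac1{4\pi}\Delta u=-\lambda\,u\odot\overline u\odot u .
\end{equation}

\subsection{Ensemble of wavepackets}

Let $\Z^d_L=L^{-1}\Z^d$, and let $(\g_k)_{k\in\Z^d_L}$ be independent standard complex Gaussians.
We normalize the Fourier transform by $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\diff x$, and fix a profile $\phi(x,k)$ whose Fourier transform in $x$ satisfies $\widehat\phi\in C_c^\infty(\R^{2d})$.
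For $\epsilon\ge0$, the superposition
\begin{equation}\label{eq:ansatz}
u(t,x)=L^{-d/2}\sum_{k\in\Z^d_L}A_k(t,\epsilon x)\,e^{2\pi i(k\cdot x-|k|^2t/2)}
\end{equation}
solves WNLS provided that
\begin{equation}\label{eq:A}
\Bigl(i\partial_t+i\epsilon k\cdot\nabla+\frac{\epsilon^2}{4\pi}\Delta\Bigr)A_k
=-\frac{\lambda}{L^d}\sum_{p,q\in\Z^d_L}e^{2\pi it\,p\cdot q}A_{k+p}\odot\overline{A_{k+p+q}}\odot A_{k+q}.
\end{equation}
Here we have used the identity
\begin{equation}\label{eq:Omega}
|k|^2-|k+p|^2+|k+p+q|^2-|k+q|^2=2\,p\cdot q .
\end{equation}
The initial data are $A_k(0,x)=\phi(x,k)\g_k$ if $\epsilon>0$, and $A_k(0,x)=\phi(0,k)\g_k$ if $\epsilon=0$.
The system \eqref{eq:A} is triangular in the order of the chaos.
Its global solution, which is the one considered in \cite{HSZ}, has no even chaoses, and its odd chaoses are given by the Duhamel recursion \eqref{eq:duhamel}.

\subsection{Effective dynamics}

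The \emph{energy spectrum} of a random function $f$ is the expectation of its Wigner transform
\[
\mathcal W[f](x,\xi)=\int e^{-2\pi iy\cdot\xi}f(x+y/2)\overline{f(x-y/2)}\diff y .
\]

\subsubsection{Scaling regimes}

Throughout the paper,
\begin{equation}\label{eq:scaling}
\gamma\coloneqq\lambda^{-2}=L^\alpha,\qquad \epsilon=L^{-\beta},\qquad 0<\alpha<2,\qquad \alpha\le\beta\le\infty .
\end{equation}
Thus $\gamma$ is the kinetic time, and $\epsilon\gamma$ tends to $\kappa\coloneqq\bm1_{\alpha=\beta}$ as $L\to\infty$.
The cases $\beta=\alpha$, $\alpha<\beta<\infty$ and $\beta=\infty$ are called inhomogeneous, semi-homogeneous and homogeneous.

For the usual cubic NLS in the homogeneous case, the kinetic time was reached by Deng and Hani \cite{DH1,DH2}, after results on shorter times such as \cite{BGHS}.
They bound non-leading diagrams by a counting algorithm, which Bruned and Clarisse \cite{BC} have interpreted as a spanning tree construction.
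Dymov and Kuksin \cite{DK} estimated diagrams of fixed order in a stochastic model.
Inhomogeneous limits for quadratic models are treated in \cite{ACG,HRST}.
For the theorems below, we know of no earlier proof other than that of \cite{HSZ}.

\subsubsection{Wave kinetic equation}

For $d\ge2$, the \emph{collision measure} $\sigma=\bm\delta(p\cdot q)\diff p\diff q$ is the Radon measure on $\R^{2d}$ given by
\begin{equation}\label{eq:sigma}
\int F\diff\sigma=\int_{\R^d}\frac{1}{|p|}\int_{p^\perp}F(p,q)\diff q\diff p .
\end{equation}
The wave kinetic equation for functions $W_k(t,x)$, $k\in\R^d$, is
\begin{equation}\tag{WK}\label{eq:WK}
(\partial_t+\kappa k\cdot\nabla_x)W_k=2\sgn(t)\int W_{k+p}W_{k+p+q}W_{k+q}\diff\sigma(p,q).
\end{equation}
By a \emph{smooth solution on $[-T,T]$} we mean a continuous function which is smooth in all variables on $\{0\le t\le T\}$ and on $\{-T\le t\le0\}$, and which satisfies the equation for $t\ne0$.

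\begin{theorem}\label{thm:WK}
Let $d\ge2$, $\alpha\in(0,2)$, $\beta\in[\alpha,\infty]$ and $\widehat\phi\in C_c^\infty(\R^{2d})$.
There exist $T>0$ and a real smooth solution $W$ of \eqref{eq:WK} on $[-T,T]$, with $W_k(0,x)=|\phi(x,k)|^2$ if $\beta<\infty$ and $W_k(0,x)=|\phi(0,k)|^2$ if $\beta=\infty$, such that
\begin{equation}\label{eq:main1}
\lim_{n\to\infty}\lim_{L\to\infty}\sup_{|t|\le T}\sup_{k\in\Z^d_L}
\bigl\|\E|\Pi_nA_k|^2(\gamma t,\cdot)-W_k(t,\cdot)\bigr\|_{L^\infty}=0 .
\end{equation}
For $\chi\in C_c^\infty(\R^{2d})$, put
\[
\jp{n|\chi|n}(t)=\iint\chi(x,\xi)\,\E\mathcal W[\Pi_nu(\gamma t)](x/\epsilon,\xi)\diff x\diff\xi ,
\]
with $x/\epsilon$ replaced by $0$ if $\epsilon=0$. Then
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}\lim_{L\to\infty}\sup_{|t|\le T}\Bigl|\jp{n|\chi|n}(t)-\iint\chi(x,k)W_k(t,x)\diff x\diff k\Bigr|=0 .
\end{equation}
\end{theorem}

\subsubsection{Finer effective dynamics}

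When $\epsilon>0$, the frequency $\zeta$ of the envelope $A_k$ can be followed as well.
The corresponding equation, found in \cite{HSZ}, is
\begin{equation}\tag{WK-2}\label{eq:WK2}
(\partial_t+\kappa k\cdot\nabla_x)E_{k,\zeta}
=2\sgn(t)\iiint E_{k+p,\zeta_1}E_{k+p+q,\zeta_1+\zeta_3-\zeta}E_{k+q,\zeta_3}\diff\zeta_1\diff\zeta_3\diff\sigma(p,q).
\end{equation}

\begin{theorem}\label{thm:WK2}
Under the hypotheses of Theorem~\ref{thm:WK}, let $\beta<\infty$.
There exist $T>0$ and a real smooth solution $E$ of \eqref{eq:WK2} on $[-T,T]$, with $E_{k,\zeta}(0,x)=\mathcal W[\phi(\cdot,k)](x,\zeta)$, such that
\begin{equation}\label{eq:main3}
\lim_{n\to\infty}\lim_{L\to\infty}\sup_{|t|\le T}\sup_{k\in\Z^d_L}\sup_{\zeta\in\R^d}
\bigl\|\E\mathcal W[\Pi_nA_k(\gamma t)](\cdot,\zeta)-E_{k,\zeta}(t,\cdot)\bigr\|_{L^\infty}=0 .
\end{equation}
For $\chi\in C_c^\infty(\R^{3d})$, put $\chi_k(x,\xi)=\chi(x,\xi,(\xi-k)/\epsilon)$. If in addition $\beta>1$, then
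\begin{equation}\label{eq:main4}
\lim_{n\to\infty}\lim_{L\to\infty}\sup_{|t|\le T}\sup_{k\in\Z^d_L}
\Bigl|L^d\jp{n|\chi_k|n}(t)-\iint\chi(x,k,\zeta)E_{k,\zeta}(t,x)\diff x\diff\zeta\Bigr|=0 .
\end{equation}
\end{theorem}

\begin{remark}
These statements differ from those of \cite{HSZ} in three respects.
\begin{enumerate}
\item They include $d=2$, whereas \cite{HSZ} assumes $d\ge3$.
\item The factor $\sgn(t)$ is missing in \cite{HSZ}, where the proofs are written for $t>0$.
It is necessary, and so is the loss of smoothness across $t=0$.
Indeed, let $\beta=\infty$.
Orthogonality of the chaoses gives $\E|\Pi_nA_k|^2\ge|\phi(0,k)|^2$ at all times for $n\ge1$, so \eqref{eq:main1} forces $W_k$ to be minimal at $t=0$.
The unsigned equation would give $\partial_tW_k(0)>0$ wherever $\phi(0,k)\ne0$.
\item The value $\beta=\infty$ is formally allowed in \cite[Theorem~1.3]{HSZ}, although the discussion there assumes $\epsilon>0$.
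It has to be excluded, since $A_k$ is then constant in $x$ and $\mathcal W[A_k]$ is a Dirac mass in $\zeta$.
If one keeps the data $\phi(x,k)\g_k$ when $\epsilon=0$, our proof gives \eqref{eq:main3} in that case too.
\end{enumerate}
\end{remark}

\subsection{Method of proof}

Each chaos of $A_k$ is a sum over ternary trees $\tau$, with kernels $K_\tau$ depending on the wavenumbers of the leaves.
Wick's formula has no self-pairings, so every diagram is an inner product $\jp{K_\tau,K_{\tau'}}$ in $\ell^2$ of the kernels of two labelled trees.
To find the kinetic equation, one has to compute the limit of $\|K_\tau\|^2$.
The same computation with a test function shows that $|K_\tau|^2$ converges weakly to a measure carried by the set where all interactions of $\tau$ are resonant.
If $\tau'$ is obtained from $\tau$ by exchanging outer branches, the two kernels are equal.
Otherwise the two limit measures are mutually singular, and the kernels are asymptotically orthogonal.

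This argument replaces the theory of irreducible couples, the lattice counting for couples, and the decay estimate for time-ordered integrals of \cite[\S\S2.2--2.4, \S4, \S5.1]{HSZ}.
It also removes the appeal to \cite[Proposition~8.6]{DH2}, which \cite{HSZ} needs for the larger values of $\alpha$ (for $1\le\alpha<2$ when $d=3$).
There are two further simplifications.
Poisson summation in $q$ alone, in which the phase $p\cdot q$ is linear, takes the place of Gauss sums, Hua's lemma and the circle method.
And all regimes, including \eqref{eq:WK2}, follow from a single limit for the two-point function of $A_k$.
We do not recover the power rates in $L$ given by the intermediate estimates of \cite{HSZ}; the theorems assert no rate.

The tree expansion, the coordinates \eqref{eq:pq} and the use of time differences for the leading diagrams are taken from \cite{DH1,HSZ}.
Lemma~\ref{lem:singular} plays the role of the description of linear relations among resonance functions in \cite[Lemma~4.2]{HSZ}.
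That sequences with mutually singular limit measures are asymptotically orthogonal is a familiar principle in the theory of Wigner measures; see \cite{GMMP}.
Primitive lattice vectors, which appear in Lemma~\ref{lem:lattice}, were used to sum over exact resonances in \cite{FGH}.

\subsection*{Organization of the paper}

In \S\ref{sec:trees} we introduce labelled trees and compare their resonant sets.
In \S\ref{sec:sums} we pass from oscillatory sums to integrals.
In \S\ref{sec:diagrams} we find the limit of the two-point function of each chaos.
In \S\ref{sec:dynamics} we sum these limits and prove both theorems.

We write $\jp x=(1+|x|^2)^{1/2}$, and $L$ is always large.
Implicit constants never depend on $L$.
They may depend on $n$, except in \S\ref{sec:summation}.

\section{Trees and resonances}\label{sec:trees}

This section contains all the combinatorics that we need.

\subsection{Ternary trees}

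For a positive integer $j$ let $\iota_j=(-1)^{j+1}$, and for a finite set $S$ of positive integers let $\iota_S=\sum_{j\in S}\iota_j$.

\begin{definition}
Let $\iota_S=\pm1$. If $S$ is a singleton, the only \emph{tree on $S$} is $S$ itself.
Otherwise, a tree on $S$ is an ordered triple $\tau=(\tau_1,\tau_2,\tau_3)$ of trees on sets $S_1,S_2,S_3$, the \emph{children} of $S$, which partition $S$ and satisfy $\iota_{S_1}=-\iota_{S_2}=\iota_{S_3}=\iota_S$.
The sets occurring in this recursion are the \emph{nodes} of $\tau$.
The singletons are its \emph{leaves}, and the remaining nodes form the set $\mathfrak B^\tau$ of \emph{branching nodes}.

We denote by $\mathscr T_n$ the set of trees on $\{1,\dots,2n+1\}$; each has $n$ branching nodes.
The subset $\mathscr T_n^\circ$ consists of the trees whose leaves, read from left to right, are $1,\dots,2n+1$.
We call $\tau,\tau'\in\mathscr T_n$ \emph{equivalent}, and write $\tau\sim\tau'$, if $\tau'$ is obtained from $\tau$ by exchanging the first and third subtrees at some of the branching nodes.
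\end{definition}

Every equivalence class has $2^n$ elements.
By induction, the signs of the leaves of a tree alternate from left to right, starting with the sign of the root.
Hence every tree in $\mathscr T_n$ arises in exactly one way by relabelling a tree in $\mathscr T_n^\circ$ with a parity-preserving permutation.
The set $\mathscr T_n^\circ$ contains one tree of each plane shape.
It has at most $8^n$ elements, since a shape is determined by recording, in depth-first order, which of the $3n$ non-root nodes branch.

\subsection{Decorations}

Let $\tau\in\mathscr T_n$ and $\bm k=(k_1,\dots,k_{2n+1})\in(\R^d)^{2n+1}$.
Give each node $S$ the wavenumber $k_S=\iota_S\sum_{j\in S}\iota_jk_j$, and write $k=\sum_j\iota_jk_j$ for that of the root.
For $S\in\mathfrak B^\tau$ we have $k_S=k_{S_1}-k_{S_2}+k_{S_3}$, and we put
\begin{equation}\label{eq:pq}
p_S=k_{S_1}-k_S=-\iota_S\sum_{j\in S_2\cup S_3}\iota_jk_j,\qquad
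q_S=k_{S_3}-k_S=-\iota_S\sum_{j\in S_1\cup S_2}\iota_jk_j .
\end{equation}
Let $z^\tau=(p_S,q_S)_{S\in\mathfrak B^\tau}\in(\R^{2d})^n$.
The children of $S$ have wavenumbers $k_S+p_S$, $k_S+p_S+q_S$ and $k_S+q_S$.
Descending from the root, we see that $\bm k\mapsto(k,z^\tau)$ is a linear bijection.
For $k\in\Z^d_L$, it identifies
\[
\mathscr D^n_k=\Bigl\{\bm k\in(\Z^d_L)^{2n+1}:\sum\nolimits_j\iota_jk_j=k\Bigr\}
\]
with $(\Z_L^{2d})^n$.
Adding one vector to all the $k_j$ shifts $k$ by that vector and fixes $z^\tau$.
So, for any $\tau'\in\mathscr T_n$, the vectors making up $z^{\tau'}$ are scalar linear combinations of those making up $z^\tau$, with no dependence on $k$.

\subsection{Resonant sets}

Let $\sigma^n$ be the $n$-fold product of the measure \eqref{eq:sigma}.
Through the coordinates $z^\tau$, each tree defines a copy of $\sigma^n$.
The next lemma shows that inequivalent trees give mutually singular copies.

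\begin{lemma}\label{lem:singular}
Let $\tau,\tau'\in\mathscr T_n$ be inequivalent.
Then $\tau'$ has a branching node whose vectors $p',q'$, defined by \eqref{eq:pq}, satisfy $p'\cdot q'\ne0$ for $\sigma^n$-almost every $z^\tau$.
\end{lemma}

\begin{proof}
Let $S'\in\mathfrak B^{\tau'}$ be a node for which $p'\cdot q'$ vanishes on a set of positive $\sigma^n$-measure.
For $p\ne0$, the linear map $w\mapsto|p|^2w-(p\cdot w)p$ sends $\R^d$ onto $p^\perp$.
Substitute $q_S=|p_S|^2w_S-(p_S\cdot w_S)p_S$ for all $S\in\mathfrak B^\tau$.
Then $p'\cdot q'$ becomes a polynomial in $(p_S,w_S)_S$ which vanishes on a set of positive Lebesgue measure, hence identically.
By continuity,
\begin{equation}\label{eq:vanish}
p'\cdot q'=0\quad\text{whenever}\quad p_S\cdot q_S=0\ \text{ for all } S\in\mathfrak B^\tau .
\end{equation}

List the vectors $p_S,q_S$ as $z_1,\dots,z_{2n}$, and call two distinct indices \emph{partners} if they come from the same node.
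Write $p'=\sum a_iz_i$ and $q'=\sum b_iz_i$. By \eqref{eq:pq}, neither $a$ nor $b$ is zero.
In \eqref{eq:vanish}, take one $z_i$ to be a unit vector and the others zero. This gives $a_ib_i=0$.
Next, for distinct $i,j$ which are not partners, take $z_i=z_j$ to be a unit vector and the others zero. This gives $a_ib_j+a_jb_i=0$.
Now if $a_i\ne0$ and $b_j\ne0$, then $b_i=0$, so $i\ne j$ and $a_ib_j+a_jb_i\neq0$. Thus $i$ and $j$ are partners.
Each index has only one partner, so $p',q'$ are nonzero multiples of $p_S,q_S$, in some order, for a single $S\in\mathfrak B^\tau$.

Comparing the sets of leaves that occur in \eqref{eq:pq}, we get
\[
\{S_2'\cup S_3',\ S_1'\cup S_2'\}=\{S_2\cup S_3,\ S_1\cup S_2\}.
\]
Taking unions and intersections gives $S'=S$ and $S_2'=S_2$, and hence $\{S_1',S_3'\}=\{S_1,S_3\}$.
If this held for every $S'\in\mathfrak B^{\tau'}$, then descending from the common root would show that $\tau'\sim\tau$.
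\end{proof}

\section{Oscillatory sums and integrals}\label{sec:sums}

In this section we show that lattice sums with phase $p\cdot q$, integrated over times up to $\gamma$, converge to integrals against $\sigma$.
We fix $R\ge1$ and put $N=d^2$, so that $N>d$ and $N-1>d(d-1)/2$.

\subsection{An upper bound}

\begin{lemma}\label{lem:lattice}
For $|r|\le\gamma$ we have
\[
M_L(r)\coloneqq L^{-d}\sum_{p\in\Z^d_L,\ |p|\le R}\ \sum_{m\in\Z^d}\jp{Lm-rp}^{-N}\le C\jp r^{-d}+\rho_L(r),
\]
where $\rho_L\ge0$ and $\int_{-\gamma}^\gamma\rho_L(r)\diff r\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The terms with $m=0$ contribute
\[
\lesssim\min\{1,L^{-d}(1+L/|r|)^d\}\lesssim\jp r^{-d}+L^{-d}.
\]
If $L|m|>2\gamma|p|$, then $|Lm-rp|\ge L|m|/2$, so these terms contribute $O(L^{-N})$.
As $\gamma L^{-d}\to0$, both $O(L^{-d})$ and $O(L^{-N})$ can be included in $\rho_L$.

Put $P=Lp\in\Z^d$ and $\theta=\gamma/L^2\le1/2$. The remaining terms have $0<|m|\le2\theta|P|$.
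Let $m\wedge P=(m_iP_j-m_jP_i)_{i<j}\in\Z^{d(d-1)/2}$.
The distance from $Lm$ to the line $\R p$ is $L|m\wedge P|/|P|\ge|m\wedge P|/R$.
Integrating along this line, we bound the integral in $r$ of the remaining terms by a constant times
\begin{equation}\label{eq:wedge}
L^{1-d}\sum_{|P|\le RL}\ \sum_{0<|m|\le2\theta|P|}|P|^{-1}\jp{m\wedge P}^{1-N}.
\end{equation}

Consider the part of the double sum where $H/2<|P|\le H$, with $H\in\{1,2,4,\dots\}$.
Write $m=jm_0$, where $j\ge1$ and $m_0$ has coprime entries.
Then $|m_0|\le H$ and $j\le2\theta H/|m_0|$.
For fixed $m$, two vectors $P$ with the same value of $m\wedge P$ differ by an integer multiple of $m_0$.
So each value is taken at most $3H/|m_0|$ times, and the sum over $P$ is $O(1/|m_0|)$.
Summing over $j$ and $m_0$, we bound this part by a constant times
\[
\theta H\sum_{0<|m_0|\le H}|m_0|^{-2}\lesssim\theta H^{d-1}\log(2H).
\]
The sum over $H\le2RL$ shows that \eqref{eq:wedge} is $O(\theta\log L)$, which tends to zero because $\alpha<2$.
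\end{proof}

\subsection{Integral approximation}

For $z=(p_j,q_j)_{1\le j\le n}\in(\R^{2d})^n$, let $\varpi(z)=(p_j\cdot q_j)_{1\le j\le n}$.
If $F\in C_c^\infty((\R^{2d})^n)$, then
\begin{equation}\label{eq:delta}
\int_{\R^n}\Bigl(\int e^{2\pi i\bm r\cdot\varpi(z)}F(z)\diff z\Bigr)\diff\bm r=\int F\diff\sigma^n .
\end{equation}
To see this, integrate first in the $q_j$, and then use $\int_\R\widehat g(-rp)\diff r=|p|^{-1}\int_{p^\perp}g$ for each $j$.
Fubini's theorem applies because $|p|^{-1}$ is locally integrable.
In particular, $\sigma$ is symmetric in $p$ and $q$.

\begin{proposition}\label{prop:sum}
Let $F_L(z,\bm r)$ be measurable, smooth in $z$, and zero unless $|p_j|,|q_j|\le R$ and $|r_j|\le\gamma$ for all $j$.
Suppose that $|\partial_z^\nu F_L|\le\Lambda$ for $|\nu|\le nN$. Then
\[
\mathcal S_L(F_L)\coloneqq\int_{\R^n}L^{-2nd}\sum_{z\in(\Z_L^{2d})^n}e^{2\pi i\bm r\cdot\varpi(z)}F_L(z,\bm r)\diff\bm r=O(\Lambda).
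\]
If moreover $F_L(z,\bm r)\to F(z)$ pointwise along a sequence $L\to\infty$, with $\Lambda$ fixed and $F\in C_c^\infty$, then $\mathcal S_L(F_L)\to\int F\diff\sigma^n$.
\end{proposition}

\begin{proof}
Denote the integrand by $\Phi_L(\bm r)$.
The Fourier transform of $F_L$ in $(q_1,\dots,q_n)$, evaluated at $(\eta_1,\dots,\eta_n)$, is $O(\Lambda\prod_j\jp{\eta_j}^{-N})$.
Poisson summation in these variables evaluates it at $\eta_j=Lm_j-r_jp_j$ with $m_j\in\Z^d$.
By Lemma~\ref{lem:lattice},
\[
|\Phi_L(\bm r)|\lesssim\Lambda\prod_j\bm1_{|r_j|\le\gamma}M_L(r_j)\lesssim\Lambda\Bigl(\prod_j\jp{r_j}^{-d}+\tilde\rho_L(\bm r)\Bigr),
\qquad\|\tilde\rho_L\|_{L^1(\R^n)}\to0 .
\]
Since $d\ge2$, this proves the first claim.
It also shows that $\limsup_L\int_{|\bm r|>a}|\Phi_L|\to0$ as $a\to\infty$.

For fixed $\bm r$, the functions $F_L(\cdot,\bm r)$ are equicontinuous, so they converge to $F$ uniformly.
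Hence the Riemann sums $\Phi_L(\bm r)$, which are uniformly bounded, converge to $\int e^{2\pi i\bm r\cdot\varpi(z)}F(z)\diff z$.
Apply bounded convergence on $\{|\bm r|\le a\}$, let $a\to\infty$, and use \eqref{eq:delta}.
\end{proof}

\section{Diagrammatic expansions}\label{sec:diagrams}

We now expand each chaos over trees and find the limit of its two-point function.
We take $|t|\le1$, and choose $R\ge1$ so that $\widehat\phi(\xi,k)=0$ unless $|\xi|,|k|\le R$.
We use the data $\phi(x,k)\g_k$ even when $\epsilon=0$.
In that case $x$ is only a parameter in \eqref{eq:A}, and the homogeneous solution is recovered by setting $x=0$.

\subsection{Cauchy problem}

Let $B^n_k(t)=\pi_{2n+1}A_k(\gamma t)$, and let $U_k(t)$ be the Fourier multiplier with symbol
\[
\exp\bigl(-2\pi it(\epsilon\gamma\,k\cdot\xi+\epsilon^2\gamma|\xi|^2/2)\bigr).
\]
Then $B^0_k(t)=U_k(t)\phi(\cdot,k)\g_k$, and for $n\ge1$,
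\begin{equation}\label{eq:duhamel}
B^n_k(t)=\frac{i\gamma^{1/2}}{L^d}\sum_{\substack{n_1+n_2+n_3=n-1\\ p,q\in\Z^d_L}}\int_0^te^{2\pi i\gamma s\,p\cdot q}\,
U_k(t-s)\Bigl[B^{n_1}_{k+p}\odot\overline{B^{n_2}_{k+p+q}}\odot B^{n_3}_{k+q}\Bigr](s)\diff s .
\end{equation}

To iterate this formula, attach a time $s_S$ to each branching node, and write $\bm s=(s_S)_{S\in\mathfrak B^\tau}$.
Define the \emph{amplitude} $h_\tau(t)=h_\tau(t,x;\bm k,\bm s)$ of a leaf $\{j\}$, and of a tree $\tau=(\tau_1,\tau_2,\tau_3)$ on $S$, by
\begin{equation}\label{eq:h}
h_{\{j\}}(t)=U_{k_j}(t)\phi(\cdot,k_j),\qquad
h_\tau(t)=i\,U_{k_S}(t-s_S)\Bigl[h_{\tau_1}(s_S)\,\overline{h_{\tau_2}(s_S)}\,h_{\tau_3}(s_S)\Bigr].
\end{equation}
It depends on $L$ only through the parameters $(\epsilon\gamma,\epsilon^2\gamma)\in[0,1]^2$, which tend to $(\kappa,0)$.
Let $h_\tau^\infty$ be its value at $(\kappa,0)$. There $U_k(t)$ is the translation $f\mapsto f(\cdot-\kappa tk)$.

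\begin{lemma}\label{lem:h}
For $\tau\in\mathscr T_n$, the amplitude $h_\tau$ is jointly smooth in its variables and the two parameters.
It vanishes unless all $|k_j|\le R$, and its Fourier transform in $x$ is supported in $|\xi|\le(2n+1)R$.
For $|t|,|s_S|\le1$ and all $\nu,\ell$, we have $|\partial_{\bm k}^\nu h_\tau|\lesssim\jp x^{-\ell}$.
\end{lemma}

\begin{proof}
The Fourier transform of $h_\tau$ in $x$ is built from the functions $\widehat\phi(\cdot,k_j)$ by multiplication by smooth symbols, conjugation, reflection and convolution.
So it is smooth in all variables and parameters, and it has the stated compact support in $(\bm k,\xi)$.
Fourier inversion gives the rest.
\end{proof}

Let $I_t$ be the open interval with endpoints $0$ and $t$.
Let $\mathscr O^\tau_t$ be the set of $\bm s$ such that the time of the root lies in $I_t$, and the time of each branching child of a node $S$ lies in $I_{s_S}$.
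The \emph{kernel} of $\tau\in\mathscr T_n$ is
\begin{equation}\label{eq:K}
K_\tau(t,x;\bm k)=\Bigl(\frac{\sgn(t)\gamma^{1/2}}{L^d}\Bigr)^n\int_{\mathscr O^\tau_t}
\exp\Bigl(2\pi i\gamma\sum_{S\in\mathfrak B^\tau}\iota_Ss_S\,p_S\cdot q_S\Bigr)h_\tau(t,x;\bm k,\bm s)\diff\bm s .
\end{equation}
For $n=0$ this means $K_\tau=h_\tau$, and the results of this section follow at once from Lemma~\ref{lem:h}.
Exchanging the outer subtrees at $S$ swaps $p_S$ with $q_S$, and swaps two factors in \eqref{eq:h}. Hence
\begin{equation}\label{eq:flip}
K_{\tau'}=K_\tau\quad\text{if }\tau'\sim\tau .
\end{equation}

Induction on \eqref{eq:duhamel} gives the finite expansion
\[
B^n_k(t,x)=\sum_{\tau\in\mathscr T_n^\circ}\sum_{\bm k\in\mathscr D^n_k}K_\tau(t,x;\bm k)\ \g_{k_1}\odot\overline{\g_{k_2}}\odot\g_{k_3}\odot\dots\odot\g_{k_{2n+1}},
\]
the signs $\iota_S$ in \eqref{eq:K} recording the conjugations.
By \eqref{eq:wick}, the covariance of the monomials indexed by $\bm k$ and $\bm k'$ is the number of parity-preserving permutations that carry $\bm k$ to $\bm k'$.
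This remains true when wavenumbers are repeated.
Such permutations preserve $\sum\iota_jk_j$, so
\begin{equation}\label{eq:uncorrelated}
\E\bigl[B^n_k(t,x)\overline{B^{n'}_{k'}(t,x')}\bigr]=0\quad\text{if }(n,k)\ne(n',k').
\end{equation}
When $(n,k)=(n',k')$, we absorb the permutation into the labelling of the second tree.
Writing $\jp{\cdot,\cdot}_k$ and $\|\cdot\|_k$ for the inner product and norm of $\ell^2(\mathscr D^n_k)$, we obtain
\begin{equation}\label{eq:gram}
\E\bigl[B^n_k(t,x)\overline{B^n_k(t,x')}\bigr]=\sum_{\tau\in\mathscr T_n^\circ}\sum_{\tau'\in\mathscr T_n}\jp{K_\tau(t,x),K_{\tau'}(t,x')}_k .
\end{equation}

\subsection{A single tree}

In the next two propositions, limits are taken along an arbitrary sequence
\begin{equation}\label{eq:seq}
L\to\infty,\qquad(t_L,k_L,x_L,x_L')\to(t,k,x,x'),\qquad|t_L|\le1,\quad k_L\in\Z^d_L .
\end{equation}

\begin{proposition}\label{prop:diag}
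Let $\tau\in\mathscr T_n$. For every $\ell$, we have $\|K_\tau(t,x)\|_k\lesssim\jp x^{-\ell}$, uniformly in $|t|\le1$ and $k\in\Z^d_L$.
If $\psi$ is a smooth function of $z=z^\tau$, then along \eqref{eq:seq},
\[
\jp{\psi K_\tau(t_L,x_L),K_\tau(t_L,x_L')}_{k_L}\longrightarrow
\int\psi(z)\int_{\mathscr O^\tau_t}h^\infty_\tau(t,x;\bm k,\bm s)\overline{h^\infty_\tau(t,x';\bm k,\bm s)}\diff\bm s\diff\sigma^n(z),
\]
where $\bm k$ is the point with coordinates $(k,z)$.
\end{proposition}

\begin{proof}
Insert \eqref{eq:K} twice. Call the times in the second factor $\bm s$, and write those in the first as $\bm s+\iota\bm r/\gamma$, where $(\iota\bm r)_S=\iota_Sr_S$.
The Jacobian $\gamma^{-n}$ cancels the factor $\gamma^n$, and the inner product equals $\mathcal S_L(F_L)$ with
\[
F_L(z,\bm r)=\psi(z)\int f_L(x_L,z,\bm s+\iota\bm r/\gamma)\,\overline{f_L(x_L',z,\bm s)}\diff\bm s .
\]
Here $f_L(x,z,\bm s)=\bm1_{\mathscr O^\tau_{t_L}}(\bm s)\,h_\tau(t_L,x;\bm k,\bm s)$, and $\bm k$ has coordinates $(k_L,z)$.
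The function $F_L$ vanishes unless $|p_S|,|q_S|\le2nR$ and $|r_S|\le\gamma$.
By Lemma~\ref{lem:h}, each of its $z$-derivatives is $O(\jp{x_L}^{-\ell}\jp{x_L'}^{-\ell})$.
With $\psi=1$ and $x_L=x_L'$, the first part of Proposition~\ref{prop:sum} gives the bound.

Now fix $(z,\bm r)$.
If the entries of $\bm s$ differ from each other and from $0$ and $t$, then both indicator functions converge to $\bm1_{\mathscr O^\tau_t}(\bm s)$.
By dominated convergence, $F_L(z,\bm r)$ tends to $\psi(z)\int_{\mathscr O^\tau_t}h_\tau^\infty(t,x)\overline{h_\tau^\infty(t,x')}\diff\bm s$.
The second part of Proposition~\ref{prop:sum} gives the limit.
\end{proof}

\subsection{Inequivalent trees}

\begin{proposition}\label{prop:offdiag}
If $\tau,\tau'\in\mathscr T_n$ are inequivalent, then $\jp{K_\tau(t_L,x_L),K_{\tau'}(t_L,x_L')}_{k_L}\to0$ along \eqref{eq:seq}.
\end{proposition}

\begin{proof}
Take $p',q'$ from Lemma~\ref{lem:singular}, and let $\psi=\exp(-\mu(p'\cdot q')^2)$ with $\mu>0$.
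This is a smooth function of $z^\tau$, and also of $z^{\tau'}$.
Omitting the arguments, we have
\[
|\jp{K_\tau,K_{\tau'}}|\le\|\psi K_\tau\|\,\|K_{\tau'}\|+\|K_\tau\|\,\|(1-\psi)K_{\tau'}\| .
\]
We apply Proposition~\ref{prop:diag} to all four norms.
The norms $\|K_\tau\|$ and $\|K_{\tau'}\|$ are bounded.
In the coordinates $z^{\tau'}$, the function $1-\psi$ vanishes on the support of $\sigma^n$, so $\|(1-\psi)K_{\tau'}\|\to0$.
Therefore, with a constant independent of $\mu$,
\[
\limsup_{L\to\infty}|\jp{K_\tau,K_{\tau'}}|^2\lesssim
\int e^{-2\mu(p'\cdot q')^2}\int_{\mathscr O^\tau_t}|h^\infty_\tau(t,x)|^2\diff\bm s\diff\sigma^n(z^\tau).
\]
As $\mu\to\infty$, the right side tends to zero by Lemma~\ref{lem:singular} and dominated convergence.
\end{proof}

\subsection{Two-point function}

Define
\begin{align*}
G^n_L(t,k,x,y)&=\E\bigl[B^n_k(t,x+y/2)\overline{B^n_k(t,x-y/2)}\bigr],\\
G_\tau(t,k,x,y)&=\int\!\!\int_{\mathscr O^\tau_t}h^\infty_\tau(t,x+y/2;\bm k,\bm s)\overline{h^\infty_\tau(t,x-y/2;\bm k,\bm s)}\diff\bm s\diff\sigma^n(z^\tau),
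\end{align*}
and $G^n=2^n\sum_{\tau\in\mathscr T_n^\circ}G_\tau$.
The function $G_\tau$ is defined for all $k\in\R^d$ and depends only on the shape of $\tau$.
It is Schwartz in $(k,x,y)$ and vanishes for $|k|>(2n+1)R$.
Since $\mathscr O^\tau_t=t\,\mathscr O^\tau_1$ for $t\neq0$, it is $|t|^n$ times a smooth function.

\begin{proposition}\label{prop:two-point}
For every $n$, we have $\jp y^{d+1}|G^n_L-G^n|\to0$ as $L\to\infty$, uniformly in $|t|\le1$, $k\in\Z^d_L$ and $x,y\in\R^d$.
\end{proposition}

\begin{proof}
In \eqref{eq:gram}, each $\tau$ is equivalent to exactly $2^n$ trees $\tau'$.
By \eqref{eq:flip} and Propositions~\ref{prop:diag} and~\ref{prop:offdiag},
\begin{equation}\label{eq:cont}
G^n_L(t_L,k_L,x_L,y_L)\to G^n(t,k,x,y)\quad\text{whenever}\quad(t_L,k_L,x_L,y_L)\to(t,k,x,y).
\end{equation}
Both $G^n_L$ and $G^n$ vanish for $|k|>(2n+1)R$.
Both are $O((1+|x|+|y|)^{-d-2})$; for $G^n_L$ this follows from \eqref{eq:gram}, Cauchy--Schwarz and Proposition~\ref{prop:diag}.
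So if $\jp y^{d+1}|G_L^n-G^n|$ stayed above a positive constant along a sequence of points with $L\to\infty$, that sequence would be bounded.
A convergent subsequence would contradict \eqref{eq:cont} and the continuity of $G^n$.
\end{proof}

\section{Effective dynamics}\label{sec:dynamics}

It remains to sum the limits $G^n$ and to read off the two kinetic equations.

\subsection{Summation of the limit series}\label{sec:summation}

For functions of $k$, with all other variables regarded as parameters, put
\[
Q(g_1,g_2,g_3)(k)=\int g_1(k+p)\,\overline{g_2(k+p+q)}\,g_3(k+q)\diff\sigma(p,q).
\]
At the limiting parameters, the operators in \eqref{eq:h} are translations. Hence
\[
G^0(t,k,x,y)=\phi(x-\kappa tk+y/2,k)\,\overline{\phi(x-\kappa tk-y/2,k)} .
\]
For $\tau=(\tau_1,\tau_2,\tau_3)$, integrating first over the variables of the three subtrees gives
\begin{equation}\label{eq:recursion}
G_\tau(t,k,x,y)=\int_{I_t}Q(G_{\tau_1},G_{\tau_2},G_{\tau_3})\bigl(s,k,x-\kappa(t-s)k,y\bigr)\diff s .
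\end{equation}
The following bound is standard; sharper ones can be found in \cite{GIT}.

\begin{lemma}\label{lem:Q}
Let $\|g\|=\sup\jp k^{d+1}|g|$. Then $\|Q(g_1,g_2,g_3)\|\le C_0\|g_1\|\|g_2\|\|g_3\|$, with $C_0=C_0(d)$.
\end{lemma}

\begin{proof}
We may take $g_j=\jp k^{-d-1}$.
On the support of $\sigma$, \eqref{eq:Omega} gives $|k+p|^2+|k+q|^2\ge|k|^2$.
By the symmetry of $\sigma$, it suffices to treat the region $|k+q|\ge|k|/\sqrt2$.
There $g_3(k+q)\lesssim\jp k^{-d-1}$, and what remains is
\[
\int\frac{\jp{k+p}^{-d-1}}{|p|}\int_{p^\perp}\jp{k+p+q}^{-d-1}\diff q\diff p\lesssim\int\frac{\jp{k+p}^{-d-1}}{|p|}\diff p\lesssim1 .\qedhere
\]
\end{proof}

Let $\mathcal X$ be the Fr\'echet space of smooth functions of $(k,x,y)$ all of whose derivatives are $O(\jp k^{-\ell}\jp y^{-\ell})$ for every $\ell$, uniformly in $x$.
The map $Q\colon\mathcal X^3\to\mathcal X$ is continuous, by Lemma~\ref{lem:Q}, the Leibniz rule, and the inequality $\jp k\lesssim\jp{k+p}\jp{k+p+q}\jp{k+q}$.

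\begin{proposition}\label{prop:G}
There is $T\in(0,1]$ such that $G=\sum_{n\ge0}G^n$ converges in $C([-T,T];\mathcal X)$.
The sum is a smooth $\mathcal X$-valued function on $[0,T]$ and on $[-T,0]$, and it satisfies
\begin{equation}\label{eq:G}
(\partial_t+\kappa k\cdot\nabla_x)G=2\sgn(t)\,Q(G,G,G),\qquad G|_{t=0}=\phi(x+y/2,k)\overline{\phi(x-y/2,k)} .
\end{equation}
\end{proposition}

\begin{proof}
Let the supremum in $\|\cdot\|$ also run over $x$, $y$ and $|t|\le T$.
The number $C_1=\max\{1,\|G^0\|\}$ does not depend on $T$.
By \eqref{eq:recursion}, each $G_\tau$ with $\tau\in\mathscr T_n^\circ$ is a real-multilinear expression in $2n+1$ copies of $G^0$.
By Lemma~\ref{lem:Q}, this multilinear map has norm at most $(C_0T)^n$.

The vector fields $\partial_{x_j}$, $\partial_{y_j}$ and $\partial_{k_j}+\kappa t\partial_{x_j}$ commute with the integration along characteristics in \eqref{eq:recursion}, and they act on $Q$ by the Leibniz rule.
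Let $Z$ be a product of $m$ of them.
Then $ZG_\tau$ is a sum of $(2n+1)^m$ expressions of the same form as $G_\tau$, in each of which at most $m$ copies of $G^0$ are differentiated.
Since $y$ is a parameter, a weight $\jp y^\ell$ can be placed on a single copy.
Also $\jp k\lesssim2n+1$ on the support of $G_\tau$.
As $\mathscr T_n^\circ$ has at most $8^n$ elements, we get
\[
\bigl\|\jp k^\ell\jp y^\ell ZG^n\bigr\|\le C_{m,\ell}\,(2n+1)^{m+\ell}\,(16\,C_0C_1^2T)^n .
\]
Choose $T$ with $16\,C_0C_1^2T\le1/2$. The series then converges in $C([-T,T];\mathcal X)$.

For $t\ne0$, \eqref{eq:recursion} and the factor $2^n$ in the definition of $G^n$ give
\[
(\partial_t+\kappa k\cdot\nabla_x)G^n=2\sgn(t)\sum_{n_1+n_2+n_3=n-1}Q(G^{n_1},G^{n_2},G^{n_3}),
\]
the sum being empty for $n=0$.
Integrating in time and summing over $n$ yields \eqref{eq:G}.
Since $Q$ and $k\cdot\nabla_x$ are continuous on $\mathcal X$, repeated use of \eqref{eq:G} gives smoothness in $t$ on each half-interval.
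\end{proof}

\subsection{Wave kinetic equations}

We now prove Theorems~\ref{thm:WK} and~\ref{thm:WK2}.

\subsubsection{Derivation of the equations}

For $\beta<\infty$, define
\begin{equation}\label{eq:WE}
W_k(t,x)=G(t,k,x,0),\qquad E_{k,\zeta}(t,x)=\int e^{-2\pi iy\cdot\zeta}G(t,k,x,y)\diff y .
\end{equation}
For $\beta=\infty$, define $W_k(t,x)=G(t,k,0,0)$.
By the definition of $G_\tau$, replacing $y$ by $-y$ conjugates $G$, so $W$ and $E$ are real.
Setting $y=0$ in \eqref{eq:G} gives \eqref{eq:WK}; when $\beta=\infty$ we have $\kappa=0$ and may set $x=0$ as well.
Taking the Fourier transform of \eqref{eq:G} in $y$ gives \eqref{eq:WK2}.
Smoothness and the initial conditions follow from Proposition~\ref{prop:G}.

Define $W^{(n)}$ and $E^{(n)}$ in the same way from the partial sum $\sum_{2j+1\le n}G^j$.
By \eqref{eq:uncorrelated}, Proposition~\ref{prop:two-point} and the integrability of $\jp y^{-d-1}$, we have, as $L\to\infty$,
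\begin{equation}\label{eq:fixed-n}
\E|\Pi_nA_k|^2(\gamma t,x)-W^{(n)}_k(t,x)\to0,\qquad
\E\mathcal W[\Pi_nA_k(\gamma t)](x,\zeta)-E^{(n)}_{k,\zeta}(t,x)\to0,
\end{equation}
uniformly in all variables. The second limit is for $\beta<\infty$.
Hence the inner limits in \eqref{eq:main1} and \eqref{eq:main3} equal $\sup|W^{(n)}-W|$ and $\sup|E^{(n)}-E|$, these differences being uniformly continuous in $k$.
Both tend to zero as $n\to\infty$ by Proposition~\ref{prop:G}.
This proves \eqref{eq:main1} and \eqref{eq:main3}.

\subsubsection{Microlocalization}

Let $\epsilon>0$.
By \eqref{eq:uncorrelated}, the energy spectrum of \eqref{eq:ansatz} has no cross terms between different wavenumbers.
The substitution $\xi=k'+\epsilon\zeta$ in the term of wavenumber $k'$ gives
\begin{equation}\label{eq:test}
\jp{n|\chi|n}(t)=L^{-d}\sum_{k'\in\Z^d_L}\iint\chi(x,k'+\epsilon\zeta)\,\E\mathcal W[\Pi_nA_{k'}(\gamma t)](x,\zeta)\diff x\diff\zeta .
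\end{equation}
By Lemma~\ref{lem:h}, the Wigner transform here and its limit $E^{(n)}$ vanish unless $|k'|,|\zeta|\le nR$.
The test function confines $x$ to a bounded set.
Thus \eqref{eq:fixed-n}, the convergence of Riemann sums, and the identity $\int E^{(n)}_{k,\zeta}\diff\zeta=W^{(n)}_k$ imply
\[
\jp{n|\chi|n}(t)\to\iint\chi(x,k)W^{(n)}_k(t,x)\diff x\diff k,\quad\text{uniformly for }|t|\le T .
\]
If $\epsilon=0$, then $\E\mathcal W[\Pi_nu]=L^{-d}\sum_k\E|\Pi_nA_k|^2\bm\delta_k(\xi)$, and the same limit follows from the first part of \eqref{eq:fixed-n}.
Letting $n\to\infty$ proves \eqref{eq:main2}.

\subsubsection{Second microlocalization}

Let $1<\beta<\infty$ and $\chi\in C_c^\infty(\R^{3d})$, and apply \eqref{eq:test} to $\chi_k$.
The test function in the term $k'$ is $\chi(x,k'+\epsilon\zeta,\zeta+(k'-k)/\epsilon)$.
If $k'\ne k$, then $|k'-k|/\epsilon\ge L^{\beta-1}$ while $|\zeta|\le nR$, so all these terms vanish once $L$ is large.
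Therefore
\[
L^d\jp{n|\chi_k|n}(t)=\iint\chi(x,k+\epsilon\zeta,\zeta)\,\E\mathcal W[\Pi_nA_k(\gamma t)](x,\zeta)\diff x\diff\zeta .
\]
By \eqref{eq:fixed-n}, this equals $\iint\chi(x,k,\zeta)E^{(n)}_{k,\zeta}(t,x)\diff x\diff\zeta+o(1)$, uniformly in $t$ and $k$.
Letting $n\to\infty$ proves \eqref{eq:main4}, and completes the proof of both theorems. \qed

\end{document}
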